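\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\cosk}{\operatorname{cosk}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Enik}{E'_{n,I_k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Finite subcomplexes and iterated homotopy fixed points]
{Finite subcomplexes and iterated homotopy fixed points of profinite $G$-spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a closed subgroup of the extended Morava stabilizer group and let $K$ be a
closed normal subgroup of $G$. Davis and Quick proved that $E_n^{hK}$ has a model as a
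profinite $G/K$-spectrum and that $(E_n^{hK})^{hG/K}\simeq E_n^{hG}$. We give an
elementary proof, based on the exponential law and an equivariant variant of the
construction of minimal Kan complexes. The same argument gives their general iteration
theorems, with no assumption of finite virtual cohomological dimension or strong
completeness. We also recover their identification of the associated spectral sequence
with those of Davis and Devinatz.
\end{abstract}
\maketitle

\section{Introduction}

Homotopy fixed points for a discrete group $G$ can be computed in two stages, first for a
normal subgroup $K$ and then for $G/K$. The reason is that $E(G/K)\times EG$, like $EG$,
is a free contractible $G$-space (compare \cite[Lemma 10.5]{dw}). The purpose of this paper
is to show that the same reason, together with a finiteness argument for Kan complexes,
accounts for the iteration theorems of Davis and Quick \cite{dq} for profinite groups.

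Throughout, $G$ is a profinite group, $K$ is a closed normal subgroup, and
\[Q=G/K.\]

\subsection{The iteration problem for profinite $G$-spectra}

Let $X$ be a fibrant profinite $G$-spectrum in the sense of Quick \cite{gspectra}. Its
homotopy fixed points are the spectra of continuous equivariant maps
\[X^{hG}=\Map_G(EG,X),\qquad X^{hK}=\Map_K(EG,X).\]
The group $Q$ acts on $X^{hK}$, but the sets of simplices of $X^{hK}$ are usually not
profinite. Iterated homotopy fixed points are therefore defined as follows.

\begin{defn}[{\cite[Definitions 4.1 and 4.3]{dq}}]
A profinite $Q$-model for $X^{hK}$ is a fibrant profinite $Q$-spectrum $X'$ joined to
$X^{hK}$ by a zigzag of $Q$-equivariant stable equivalences. Given such a model, one sets
$(X^{hK})^{hQ}=(X')^{hQ}$.
\end{defn}

As in \cite{dq}, an \emph{$f$-$G$-spectrum} is a fibrant profinite $G$-spectrum whose
spaces are finite in each simplicial degree. Here is the general result.

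\begin{theorem}\label{main}
Let $X=\holim_{\beta\in J}X_\beta$, where $\{X_\beta\}$ is a diagram of $f$-$G$-spectra
indexed by a small category $J$. Suppose that the continuous cohomology group
$H^s_c(K;\pi_tX_\beta)$ is finite for all $s$, $t$ and $\beta$. Then $X^{hK}$ has a
profinite $Q$-model for which
\[X^{hG}\simeq (X^{hK})^{hQ},\]
and there is a conditionally convergent spectral sequence
\[E_2^{s,t}=H^s_c(Q;\pi_t(X^{hK}))\Rightarrow\pi_{t-s}(X^{hG}),\]
in which $\pi_t(X^{hK})$ is a profinite $Q$-module.
\end{theorem}

Theorems 1.2 and 1.5 of \cite{dq} assume that $Q$ has finite virtual cohomological
dimension and that the $X_\beta$ are ``$K$-Postnikov,'' naturally in $\beta$. The first
assumption is not needed here, and the second implies our finiteness hypothesis (see Remark
\ref{postnikov}).

\subsection{The main example: the Lubin-Tate spectrum}

Fix a prime $p$ and a height $n\geq1$. Let $E_n$ be the Lubin-Tate spectrum and $G_n$ the
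extended Morava stabilizer group. For $H$ closed in $G_n$, we write $E_n^{hH}$,
$E_n^{h'H}$ and $E_n^{dhH}$ for the homotopy fixed point spectra of Quick \cite{hfplt},
Davis \cite{davis} and Devinatz-Hopkins \cite{dh}, respectively. The following is a special
case of Theorem \ref{main}.

\begin{theorem}[{\cite[Theorem 1.7]{dq}}]\label{LT}
Let $G$ be any closed subgroup of $G_n$ and $K$ any closed normal subgroup of $G$. Then
$E_n^{hK}$ has a profinite $G/K$-model for which
\[E_n^{hG}\simeq(E_n^{hK})^{hG/K}.\]
\end{theorem}

Our construction of the model also shortens the comparison of spectral sequences.

\begin{theorem}[{\cite[Theorem 1.8]{dq}}]\label{SS}
In the situation of Theorem \ref{LT}, the spectral sequence
\[H^s_c(G/K;\pi_t(E_n^{hK}))\Rightarrow\pi_{t-s}(E_n^{hG})\]
converges strongly. From the $E_2$-term on, it is isomorphic to Davis's descent spectral
sequence for $(E_n^{h'K})^{h'G/K}$ \cite{davis2} and to Devinatz's
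Lyndon-Hochschild-Serre spectral sequence for $E_n^{dhG}$ \cite{devinatz}.
\end{theorem}

\subsection{The argument and its relation to earlier work}

We keep the compact-open topology on $X^{hK}$. With this topology, the equivalence
$X^{hG}\simeq\Map_Q(EQ,X^{hK})$ is an instance of the exponential law and needs no
hypotheses. What remains is to find the model. If we replace the spaces of $X_\beta$ by
their coskeleta, then the spaces of $X_\beta^{hK}$ become discrete, with finite homotopy
groups. Since $Q$-orbits in a discrete set are finite, each of these spaces deformation
retracts onto an invariant subcomplex that is finite in every degree. A homotopy limit of
such subcomplexes is the model.

The proof in \cite{dq} builds its model with the completion functor $F^s_{G/K}$ of
\cite[Theorem 5.15]{gspectra}, which requires $G/K$ to be strongly complete. It then passes
to the model category of discrete $G$-spectra by \cite[Theorem 7.2]{delta}, iterates there
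using the hyperfibrancy of Postnikov sections and the proof of \cite[Lemma 4.9]{davis2},
and returns by the comparison theorem \cite[Theorem 3.2]{dq}, which requires finite virtual
cohomological dimension. None of these steps occurs in our proofs of Theorems \ref{main}
and \ref{LT}. Quick's completion functor appears only in his definition of $E_n^{hG}$,
which is part of the statement. As in \cite{dq}, the Hopkins-Ravenel theorem is used for
Theorem \ref{SS} but not for Theorem \ref{LT}.

Several of our ingredients come from earlier work. Quick used the adjunction argument when
$Q$ is finite \cite[\S 3.5]{hfplt}. Enlarging the category so that iteration becomes
possible is the theme of \cite{delta}, and our use of maps out of free profinite
$Q$-spaces is a point-set version of the pro\'etale, or condensed, viewpoint, which is
developed for $E_n$ in \cite{mor}. The idea of truncating before taking fixed points is
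taken from Fausk \cite{fausk} and from \cite{dq}. The finiteness condition on $H^*_c(K;-)$,
and the way to verify it for $E_n$, are from \cite[Corollary 4.15, Remark 4.16]{dq}.
Finally, Lemma \ref{finite} adapts the classical construction of minimal complexes
\cite[\S 9]{may}. Without a group action, minimal complexes are a known source of
degreewise finite models; see, for example, \cite[Lemma 2.12]{bmoperads}.

\section{Continuous actions and mapping spectra}

Spectra are Bousfield-Friedlander spectra of pointed simplicial sets, and the spaces of an
$\Omega$-spectrum are required to be Kan complexes. Homotopy limits are given by the
Bousfield-Kan formula. They commute with one another, and they preserve Kan complexes and
weak equivalences between Kan complexes \cite[XI.4--5]{bk}.

\subsection{Topologized $G$-spectra}

A \emph{topologized $G$-space} is a simplicial object in the category of topological
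spaces with a continuous $G$-action. It is \emph{discrete}, \emph{profinite} or
\emph{free} if it is so in each simplicial degree. Limits and cotensors with simplicial
sets, and hence loop spaces and homotopy limits, are given the limit topology. A
\emph{topologized $G$-spectrum} is a sequence of pointed topologized $G$-spaces $X_\ell$
with continuous equivariant pointed maps $X_\ell\to\Omega X_{\ell+1}$. Discrete and
profinite $G$-spectra are examples. Unless we say otherwise, homotopical terms refer to
the underlying simplicial sets, with the topology and the action forgotten.

Recall that if $Z$ is a Kan complex, then so is $\cosk_qZ$. Its homotopy groups are those
of $Z$ in degrees less than $q$ and are trivial in the other degrees, so
$Z\to\holim_q\cosk_qZ$ is a weak equivalence. The functors $\cosk_q$ and $\Omega$ are given
in each degree by finite limits, so they preserve discrete $G$-spaces.

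\subsection{Mapping spectra}

Write $C(S,T)$ for the space of continuous maps $S\to T$ with the compact-open topology.
It is discrete when $S$ is compact and $T$ is discrete. For a profinite $G$-space $W$ and
a topologized $G$-space $Z$, let
\[\Map(W,Z)_m\subset\prod_{j\geq0}C(W_j\times\Delta^m_j,Z_j)\]
be the subspace of simplicial maps $W\times\Delta^m\to Z$. The group $G$ acts by
conjugation, and $\Map_H(W,Z)$ denotes the fixed points of a closed subgroup $H$.

Each $W_j$ is compact Hausdorff, so the exponential law for the compact-open topology
applies. It shows that the action is continuous and that $\Map_H(W,-)$ commutes with limits
and cotensors, hence with $\Omega$ and $\holim$. In particular, this functor extends
levelwise to spectra. It also gives a natural isomorphism
\begin{equation}\label{exp}
\Map_Q(V,\Map_K(W,Z))\cong\Map_G(V\times W,Z)
\end{equation}
for every profinite $Q$-space $V$. We write $EG$ for the $0$-coskeleton of $G$, so that
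$(EG)_s=G^{s+1}$ with the diagonal action.

\begin{lemma}\label{formal}
For every topologized $G$-spectrum $X$, the map
\[\Map_G(EG,X)\to\Map_Q(EQ,\Map_K(EG,X))\]
induced by $EQ\to\ast$ is a level equivalence.
\end{lemma}

\begin{proof}
By \eqref{exp}, the map is induced by the projection $EQ\times EG\to EG$, which has the
equivariant section given on vertices by $g\mapsto(gK,g)$. A map into a $0$-coskeleton is
the same thing as a map on vertices, so any two continuous $G$-maps into $EQ\times EG$ are
joined by a continuous equivariant simplicial homotopy. Thus the projection is an
equivariant homotopy equivalence.
\end{proof}

\begin{lemma}\label{free}
Let $W$ be a free profinite $G$-space, and let $Z$ range over the discrete $G$-spaces that
are Kan complexes.
\begin{itemize}
\item[(a)] The functor $Z\mapsto\Map_G(W,Z)$ takes values in Kan complexes and preserves
weak equivalences.
\item[(b)] The map $\Map_G(W,Z)\to\holim_q\Map_G(W,\cosk_qZ)$ is a weak equivalence.
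\end{itemize}
\end{lemma}

\begin{proof}
If $S$ is a profinite set with finite quotients $S_i$, then $C(S,Z)=\colim_iZ^{S_i}$ is a
filtered colimit of finite products. Hence $C(S,-)$ preserves Kan complexes, weak
equivalences and coskeleta, and $\pi_tC(S,Z)=C(S,\pi_tZ)$ for pointed $Z$. If $T\subset S$
is closed, with image $T_i$ in $S_i$, then $C(S,Z)\to C(T,Z)$ is a Kan fibration, being the
colimit of the projections $Z^{S_i}\to Z^{T_i}$.

A free profinite $G$-set has the form $G\times S$ \cite[Lemma 5.6.5]{rz}, its closed
invariant subsets have the form $G\times T$, and $C(G\times S,Z)^G=C(S,Z)$. Now
\begin{equation}\label{tot}
\Map_G(W,Z)=\Tot C(W_\bullet,Z)^G,
\end{equation}
and the matching map in codegree $s$ is restriction from $W_s$ to its closed invariant
subset of degenerate simplices. So this cosimplicial space is Reedy fibrant. Its
totalization is therefore a Kan complex, naturally equivalent to its homotopy limit over
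$\Delta$ \cite[X.5, XI.4.4]{bk}. Both assertions now follow from the corresponding ones
for the functors $C(S,-)$.
\end{proof}

\subsection{Profinite $G$-spectra}

We need the following foundational facts.
\begin{itemize}
\item[(P1)] Profinite $G$-spaces form a simplicial model category whose fibrations and
weak equivalences are detected on the underlying profinite spaces
\cite[\S 2.2]{gspaces}. Every degreewise finite Kan complex is a fibrant profinite space.
Indeed, it is the limit of its Moore-Postnikov tower. This tower consists of Kan
fibrations between coskeletal, degreewise finite Kan complexes, and such maps are
fibrations of profinite spaces \cite[Example 5.5, Corollary 6.6]{bm}.
\item[(P2)] A profinite $G$-spectrum $X$ is fibrant exactly when each $X_\ell$ is fibrant
and each map $X_\ell\to\Omega X_{\ell+1}$ is a weak equivalence of profinite spaces. Its
underlying spectrum is then an $\Omega$-spectrum \cite{gspectra}.
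\item[(P3)] If $X$ is fibrant, then $\Map_H(EG,X)$ computes $X^{hH}$ for every closed
subgroup $H$, and each $\pi_tX$ is a profinite $G$-module. The Bousfield-Kan spectral
sequence of $\Map_G(G^{\bullet+1},X)$ converges conditionally and has the form
$H^s_c(G;\pi_tX)\Rightarrow\pi_{t-s}(X^{hG})$ \cite[\S 3]{hfplt}.
\end{itemize}

\section{Finite models for discrete actions}

Call a Kan complex \emph{$\pi$-finite} if it has finitely many components and all of its
homotopy groups, at all base points, are finite.

\begin{lemma}\label{finite}
Let $Y$ be a discrete $Q$-space that is a $\pi$-finite Kan complex. Every degreewise finite
subcomplex $A\subset Y$ lies in a $Q$-invariant, degreewise finite Kan subcomplex $F$ whose
inclusion in $Y$ is a weak equivalence.
\end{lemma}

\begin{proof}
Each nonempty fiber of the Kan fibration
$\partial\colon Y^{\Delta^m}\to Y^{\partial\Delta^m}$ is equivalent to an $m$-fold loop
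space of $Y$, so it has finitely many components. Suppose that $F$ has been chosen in
degrees less than $m$. There are finitely many maps $b\colon\partial\Delta^m\to F$. For
each of them, choose an $m$-simplex in every component of the fiber $\partial^{-1}(b)$. Let
$F_m$ be the union of the $Q$-orbits of these simplices, of the simplices in $A_m$, and of
the degeneracies of the simplices in $F_{m-1}$. This set is finite, because orbits in a
discrete $Q$-set are finite, and the faces of its elements lie in $F_{m-1}$. This defines
$F$.

It suffices to show that $F$ is a deformation retract of $Y$, with no requirement of
equivariance. Suppose that a homotopy from the inclusion to a map into $F$, constant on
$F$, has been defined on $F\cup\sk_{m-1}Y$. Let $y\notin F$ be a nondegenerate
$m$-simplex. The homotopy gives an edge $\gamma$ of $Y^{\partial\Delta^m}$ from
$\partial y$ to some $b\colon\partial\Delta^m\to F$. Lift $\gamma$ to an edge $y\to y'$ of
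$Y^{\Delta^m}$. By the choice of $F_m$, there is an edge $y'\to y''$ in $\partial^{-1}(b)$
with $y''\in F_m$. Filling the resulting horn over $s_1\gamma$ gives an edge $y\to y''$
over $\gamma$. This extends the homotopy over $y$ and completes the induction.
\end{proof}

To make these choices compatibly in a diagram, we subdivide the indexing category. For a
small category $I$, let $\sd I$ be the category whose objects are the functors
$\sigma\colon[m]\to I$, for $m\geq0$. A morphism $\tau\to\sigma$ is an injective monotone
map $\alpha$ with $\tau=\sigma\alpha$. Let $\lambda\colon\sd I\to I$ be the last vertex
functor, $\lambda(\sigma)=\sigma(m)$.

\begin{lemma}\label{diagram}
Let $Y$ be an $I$-diagram of spectra whose spaces are Kan complexes.
\begin{itemize}
\item[(a)] The map $\holim_IY\to\holim_{\sd I}Y\lambda$ is a level equivalence.
\item[(b)] Suppose that $Y$ is a diagram of discrete $Q$-spectra whose spaces are
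$\pi$-finite. Then there is a subdiagram of $Q$-spectra $F\subset Y\lambda$ such that the
spaces of each $F_\sigma$ are degreewise finite Kan complexes and each inclusion
$F_\sigma\to Y_{\lambda(\sigma)}$ is a level equivalence.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The comma category $\lambda/i$ is $\sd(I/i)$. Appending the terminal object of $I/i$
to a chain defines an endofunctor of $\sd(I/i)$ that receives natural transformations from
the identity and from a constant functor. So $\lambda/i$ is contractible, and the
cofinality theorem \cite[XI.9.2]{bk} applies.

(b) We choose the spaces $F_{\sigma,\ell}$ by induction on the length of $\sigma$ and, for
fixed $\sigma$, on $\ell$. There are only finitely many nonidentity morphisms
$\tau\to\sigma$, and their sources are shorter than $\sigma$. Apply Lemma \ref{finite} to
the subcomplex of $Y_{\lambda(\sigma),\ell}$ formed by the base point, the images of the
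$F_{\tau,\ell}$ under these morphisms and, if $\ell>0$, the image of
$S^1\wedge F_{\sigma,\ell-1}$.
\end{proof}

\section{Iteration for profinite $G$-spectra}

\subsection{Truncation}

For a discrete $G$-spectrum $X$ and $q\geq0$, let $c_qX$ be the discrete $G$-spectrum with
spaces $\cosk_qX_\ell$ and with structure maps induced by
\[S^1\times\cosk_qX_\ell\to\cosk_q(S^1\times X_\ell)\to\cosk_qX_{\ell+1}.\]
These spectra form a tower under $X$. We use the same $q$ at every level, so $c_qX$ is not
a stable Postnikov section of $X$. This does no harm, because the argument uses only level
equivalences.

\begin{lemma}\label{trunc}
Let $X$ be an $f$-$G$-spectrum such that $H^s_c(K;\pi_tX)$ is finite for all $s$ and $t$.
Then $\Map_K(EG,c_qX)$ is a discrete $Q$-spectrum whose spaces are $\pi$-finite Kan
complexes.
\end{lemma}

\begin{proof}
Let $Y=\Map_K(EG,\cosk_qX_\ell)$. It is a Kan complex by Lemma \ref{free}(a), applied to
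the group $K$. A map into a $q$-coskeleton is determined by its components in degrees at
most $q$. So $Y_m$ maps continuously and injectively to the discrete space
$\prod_{j\leq q}C(G^{j+1}\times\Delta^m_j,(X_\ell)_j)$, and hence $Y$ is discrete.

Put $Z=\cosk_{q+2}X_{\ell+2}$. Since $X$ is an $\Omega$-spectrum, the maps
\[\cosk_qX_\ell\longrightarrow\cosk_q\Omega^2Z\longleftarrow\Omega^2Z\]
are weak equivalences of discrete $G$-spaces that are Kan complexes. By Lemma
\ref{free}(a), $Y\simeq\Omega^2\Map_K(EG,Z)$. All components of a loop space are
equivalent, so it is enough to show that $\pi_i\Map_K(EG,Z)$ is finite, at the base point,
for $i\geq2$. In the Bousfield-Kan spectral sequence of \eqref{tot} for this space, we have
\[E_2^{s,s+i}=H^s\bigl(C(G^{\bullet+1},\pi_{s+i}Z)^K\bigr)=H^s_c(K;\pi_{s+i}Z)
\qquad(i\geq2).\]
These groups are finite by hypothesis and vanish for $s+i\geq q+2$. Hence the spectral
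sequence converges completely in these degrees \cite[IX.5.4]{bk}, and the groups to which
it converges are finite.
\end{proof}

\subsection{The model and its homotopy fixed points}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I=J\times\mathbb{N}^{\mathrm{op}}$ and $Y_{\beta,q}=\Map_K(EG,c_qX_\beta)$. By Lemma
\ref{trunc}, we can choose $F\subset Y\lambda$ as in Lemma \ref{diagram}(b). Set
\[X'=\holim_{\sd I}F.\]
This is a profinite $Q$-spectrum. Since $X^{hK}=\holim_\beta\Map_K(EG,X_\beta)$, there are
continuous $Q$-equivariant maps
\begin{equation}\label{zigzag}
X^{hK}\longrightarrow\holim_IY\longrightarrow\holim_{\sd I}Y\lambda\longleftarrow X'.
\end{equation}
We claim that they have the following property.
\begin{itemize}
\item[$(\ast)$] For every free profinite $Q$-space $V$, the functor $\Map_Q(V,-)$ takes
\eqref{zigzag} to a zigzag of level equivalences between $\Omega$-spectra.
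\end{itemize}
To see this, move $\Map_Q(V,-)$ inside the homotopy limits. By \eqref{exp}, the first map
becomes
\[\holim_\beta\Map_G(V\times EG,X_\beta)\to
\holim_\beta\holim_q\Map_G(V\times EG,c_qX_\beta).\]
By Lemma \ref{free}(a), all the spaces that occur are Kan complexes, and the source of this
map is an $\Omega$-spectrum. The three maps are level equivalences by Lemmas \ref{free}(b),
\ref{diagram}(a) and \ref{free}(a), respectively. This proves $(\ast)$. We now make three
choices of $V$.

First let $V=Q\times W$, where $W$ is any profinite space with trivial action. Then
$(\ast)$ says that $\Map(W,X')$ is an $\Omega$-spectrum. In particular,
$X'_\ell\to\Omega X'_{\ell+1}$ induces a bijection on simplicial homotopy classes of
continuous maps out of every $W$. By the Yoneda lemma, it is a simplicial homotopy
equivalence of profinite spaces, and hence a weak equivalence of profinite spaces. Also,
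$X'_\ell$ is a homotopy limit of fibrant profinite $Q$-spaces by (P1), so it is fibrant
\cite[Theorem 18.5.2]{hirschhorn}. Thus $X'$ is fibrant, by (P2).

Next let $V=Q$. Then $(\ast)$ says that \eqref{zigzag} itself consists of level
equivalences, so $X'$ is a profinite $Q$-model for $X^{hK}$.

Finally let $V=EQ$. Lemma \ref{formal} and $(\ast)$ give
\[X^{hG}\simeq\Map_Q(EQ,X^{hK})\simeq\Map_Q(EQ,X')=(X^{hK})^{hQ}.\]
The required spectral sequence is that of (P3) for the $Q$-spectrum $X'$.
\end{proof}

\begin{remark}\label{postnikov}
Let $P^q$ denote the stable Postnikov sections used in \cite{dq}. If $X_\beta$ is
$K$-Postnikov, then each $(P^qX_\beta)^{hK}$ is by definition equivalent to an
$f$-$Q$-spectrum \cite[Definition 4.8(a)]{dq}, so it has finite homotopy groups. The
homotopy fiber of $(P^qX_\beta)^{hK}\to(P^{q-1}X_\beta)^{hK}$ has
$\pi_{q-s}=H^s_c(K;\pi_qX_\beta)$. These groups are therefore finite, and Theorem
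\ref{main} applies.

The hypotheses of \cite[Theorems 1.2 and 1.5]{dq} also include a designated model, together
with an equivalence \cite[Definitions 4.8(c) and 4.23(d)]{dq} stated in terms of homotopy
fixed points of discrete $Q$-spectra. When $Q$ has finite virtual cohomological dimension,
as it does there, these are computed on $\Omega$-spectra by $\Map_Q(EQ,-)$
\cite[Theorem 7.4]{davis}. The assumed equivalence thus identifies the $Q$-homotopy fixed
points of the designated model with
$\holim_{\beta,q}\Map_Q(EQ,(P^qX_\beta)^{hK})$. By Lemma \ref{formal}, this is
$\holim_{\beta,q}(P^qX_\beta)^{hG}\simeq X^{hG}$. So that model gives the same iterated
homotopy fixed points as ours.
\end{remark}

\section{Iteration for the Lubin-Tate spectrum}

\subsection{The iteration theorem}

We recall the definition of $E_n^{hG}$ from \cite{hfplt} (see also \cite[\S 5]{dq}). One
fixes a tower $\{M_{I_k}\}$ of generalized Moore spectra of type $n$ with
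$E_n\simeq\holim_k(E_n\wedge M_{I_k})_f$, where $(-)_f$ is a functorial replacement by an
$\Omega$-spectrum. Quick takes a tower of $f$-$G_n$-spectra $\Enik$ with compatible
$G_n$-equivariant stable equivalences
\[(E_n\wedge M_{I_k})_f\to\Enik,\]
and defines $E_n^{hH}=(\holim_k\Enik)^{hH}$ for $H$ closed in $G_n$. From now on, $G$ is a
closed subgroup of $G_n$.

\begin{proof}[Proof of Theorem \ref{LT}]
The group $K$ is closed in the compact $p$-adic analytic group $G_n$, so it is $p$-adic
analytic \cite[Theorem 9.6]{ddms}. A compact $p$-adic analytic group has finite continuous
cohomology in each degree with coefficients in any finite discrete $p$-primary module
\cite[Proposition 4.2.2, Theorem 5.1.2]{sw}. Each
$\pi_t\Enik\cong\pi_tE_n/I_k\pi_tE_n$ is such a module, so Theorem \ref{main} applies to
the tower $\{\Enik\}$.
\end{proof}

\subsection{The comparison of spectral sequences}

The $K(n)$-local spectra $E_n^{dhU}$, for $U$ open in $G_n$, form a contravariant functor
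of the $G_n$-sets $G_n/U$. This functor extends to the $G_n$-set $G_n$, where its value is
$E_n$ \cite[Theorem 1]{dh}. For a closed subgroup $H$ and a spectrum $Z$ with trivial
action, put
\[D_H(Z)=\colim_{N}\,(E_n^{dhNH}\wedge Z)_f,\]
where $N$ runs over the open normal subgroups of $G_n$ and smash products are derived.
Then $D_1(Z)$ is a discrete $G_n$-spectrum, $D_K(Z)$ is a discrete $Q$-spectrum, and both
are $\Omega$-spectra. We use four earlier results, on which the proof in \cite{dq} also
depends.
\begin{itemize}
\item[(E1)] There is an isomorphism of $E_{n*}$-modules
$\pi_*L_{K(n)}(E_n^{dhU}\wedge E_n)\cong C(G_n/U,E_{n*})$, natural in $G_n/U$
\cite[Theorem 1(iii)]{dh}.
\item[(E2)] The map $D_1(M_{I_k})\to(E_n\wedge M_{I_k})_f$ is an equivalence
\cite[Theorem 6.3, Corollary 6.5]{davis}.
\item[(E3)] (Hopkins-Ravenel) The $E_n$-localization $L_n$ is smashing, and $L_nS^0$ lies
in the thick subcategory generated by the spectra of the form $E_n\wedge Z$
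\cite[Chapter 8]{ravenel}; see also \cite[Theorem 4.18]{mathew}.
\item[(E4)] Davis's descent spectral sequence, which is the Bousfield-Kan spectral sequence
of the cosimplicial spectrum $\holim_k\Map_Q(Q^{\bullet+1},D_K(M_{I_k}))$, converges
strongly and is isomorphic to Devinatz's from the $E_2$-term on
\cite[\S 6, Theorem 7.6]{davis2}.
\end{itemize}

The natural map $D_K(Z)\to D_1(Z)$ is $G$-equivariant, so it induces a $Q$-map
\[\theta_Z\colon D_K(Z)\to D_1(Z)^K\to\Map_K(EG,D_1(Z)).\]
This map is continuous because its source is discrete. The next proof is the standard
thick subcategory argument for descent, as in \cite{mathew}.

\begin{lemma}\label{theta}
For $M=M_{I_k}$ and every profinite set $S$, the map $C(S,\theta_M)$ is an equivalence.
\end{lemma}

\begin{proof}
Consider the spectra $Z$ for which
\[C(S,\theta_{M\wedge Z})\colon C(S,D_K(M\wedge Z))\to\Map_K(EG,C(S,D_1(M\wedge Z)))\]
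is an equivalence. Both sides are obtained from the spectra $E_n^{dhU}\wedge M\wedge Z$ by
finite products, filtered colimits and homotopy limits. Hence they are exact in $Z$, and
these $Z$ form a thick subcategory.

Suppose that $Z=E_n\wedge Z'$, and give $B=\pi_*(M\wedge Z)$ the discrete topology. Since
$M$ has type $n$, we have
$E_n^{dhU}\wedge E_n\wedge M\simeq L_{K(n)}(E_n^{dhU}\wedge E_n)\wedge M$. By (E1), the
$E_n$-module $L_{K(n)}(E_n^{dhU}\wedge E_n)$ is finite free, so
\[\pi_*(E_n^{dhU}\wedge M\wedge Z)\cong C(G_n/U,E_{n*})\otimes_{E_{n*}}B=C(G_n/U,B),\]
naturally in $G_n/U$. Passing to colimits, we find that
$C(S,D_K(M\wedge Z))\to C(S,D_1(M\wedge Z))$ induces on homotopy groups the inclusion of
the $K$-invariants of $C(S\times G_n,B)$. This $K$-module is coinduced, since $K$ acts
freely on $S\times G_n$, so its higher continuous cohomology vanishes. The spectral
sequence of \eqref{tot} for $\Map_K(EG,C(S,D_1(M\wedge Z)))$ therefore collapses to these
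invariants, and $C(S,\theta_{M\wedge Z})$ is an equivalence.

By (E3), the thick subcategory contains $L_nS^0$. It then contains $S^0$, because
$S^0\to L_nS^0$ becomes an equivalence after smashing with any of the $E_n$-local spectra
$E_n^{dhU}\wedge M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SS}]
The maps $\theta_{M_{I_k}}$ and $D_1(M_{I_k})\to\Enik$, together with \eqref{exp}, give
maps of cosimplicial spectra
\begin{align*}
\holim_k\Map_Q(Q^{\bullet+1},D_K(M_{I_k}))
&\to\holim_k\Map_G(Q^{\bullet+1}\times EG,D_1(M_{I_k}))\\
&\to\holim_k\Map_G(Q^{\bullet+1}\times EG,\Enik)\\
&\cong\Map_Q(Q^{\bullet+1},E_n^{hK}).
\end{align*}
In codegree $s$, the first is an equivalence by Lemma \ref{theta} with $S=Q^s$, and the
second is an equivalence by (E2) and Lemma \ref{free}(a). Let $X'$ be our model for
$E_n^{hK}$. By $(\ast)$ with $V=Q^{s+1}$, the last cosimplicial spectrum is joined to
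$\Map_Q(Q^{\bullet+1},X')$ by a zigzag of codegreewise equivalences. So the spectral
sequence of Theorem \ref{main} is isomorphic to Davis's, compatibly with the filtered
abutments. The remaining assertions follow from (E4).
\end{proof}

\end{document}
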